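# A short proof of the constant-gap theorem for linearly precoded rate splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Shamai studied rate splitting with MMSE precoding on the Gaussian MIMO broadcast channel. They bounded its sum rate for any number of users and showed that the bound is tight, within a constant, for at most three. They also showed that the scheme is within a constant of capacity for two users but not for three. We give a short, complete proof of these results. The main step is a determinant identity showing that three quantities treated separately in the original proof agree up to a constant. One symmetric choice of rates then replaces the case analysis. We also prove that, for three single-antenna receivers, no other linear precoder improves the sum rate by more than a constant.

## 1. The theorem

**The channel.** A transmitter with $n$ antennas and power $P$ serves $K\ge2$ users. User $i$ has any number of antennas and receives $H_iX+Z_i$, where $Z_i$ is standard complex Gaussian noise. We absorb $\sqrt P$ into the $H_i$, so the power constraint becomes $1$.

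Logarithms are binary. A *constant* depends only on $K$ and $n$. We write $a\lesssim b$ if $a\le b+\text{constant}$, and $a\approx b$ if $a\lesssim b\lesssim a$. For $S\subseteq[K]$ put

$$A_S=I+\sum_{i\in S}H_i^*H_i,\qquad C_S=\log\det A_S,\qquad Q_S=A_{S^c}^{-1}.$$

The matrix $Q_S$ increases with $S$ in the semidefinite order. We abbreviate $\{i,j\}$ to $ij$, and so on.

**The scheme.** For each nonempty $S\subseteq[K]$, the transmitter sends an independent Gaussian stream of rate $r_S\ge0$ and covariance $\Gamma_S$, with $\sum_S\operatorname{tr}\Gamma_S\le1$. The rate $r_S$ may be divided arbitrarily among the users in $S$, so the sum rate is $\sum_Sr_S$.

User $i$ jointly decodes the streams in $\mathcal S_i=\{S:i\in S\}$ and treats the others as noise. For a family $F$ of sets, let $r(F)$, $\Gamma(F)$ and $Q(F)$ denote sums over $F$. The rates of the scheme are those satisfying

$$r(F)\le\log\det\bigl(I+N_i^{-1}H_i\Gamma(F)H_i^*\bigr),\qquad N_i=I+\sum_{S\not\ni i}H_i\Gamma_SH_i^*,\tag{1}$$

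for all $i$ and all nonempty $F\subseteq\mathcal S_i$.

*MMSE precoding* means that $\Gamma_S=(\lambda_SI+\sum_{j\notin S}H_j^*H_j)^{-1}$, with any $\lambda_S>0$ that meet the power constraint. Let $\mathcal M$ be the set of rate vectors $r$ obtained in this way. *User selection* means applying the scheme to a subset of the users and ignoring the rest. Time sharing is also allowed, but it cannot increase a maximal sum rate.

**The polytope.** Let $\max F$ be the family of inclusion-maximal members of $F$, and put

$$\ell_i(F)=\log\det\bigl(I+H_iQ(\max F)H_i^*\bigr),\qquad \ell_i^{(k)}=\ell_i(\{S\in\mathcal S_i:|S|\le k\}).$$

Let $\mathcal L$ be the set of $r\ge0$ with $r(F)\le\ell_i(F)$ for all $i$ and all nonempty $F\subseteq\mathcal S_i$. Only families that are downward closed in $\mathcal S_i$ need to be checked, since closing $F$ downward does not change $\max F$. Finally, put $U_K=\min\{C_{[K]},V_K\}$, where

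$$V_K=\sum_{i=1}^K\left(\frac{\ell_i^{(K)}}{K-1}+\sum_{k=1}^{K-2}\frac{\ell_i^{(k)}}{k(k+1)}\right)+\min_m\frac{\ell_m^{(K-1)}-\ell_m^{(K)}}{K-1}.$$

**Theorem 1 (Li, Yang and Shamai [1]).**

- **(a)** Every point of $\mathcal M$ is within a constant of a point of $\mathcal L$, and conversely.
- **(b)** For every $K$, every point of $\mathcal L$ has sum rate at most $U_K$.
- **(c)** For $K=2$ this bound is attained, and the MMSE scheme achieves the whole capacity region within a constant.
- **(d)** For $K=3$ the bound is attained within a constant. With user selection, the optimal MMSE sum rate is within a constant of
$$R^*=\max\{C_{12},C_{13},C_{23},U_3\}.$$
- **(e)** There are channels with three single-antenna users and $n=3$ on which $R^*$ falls short of the sum capacity by $\Omega(\log P)$.
- **(f)** With private streams only, and arbitrary covariances, such a loss already occurs for two single-antenna users and $n=2$.

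The nonzero channel entries in (e) and (f) are powers of $P$. So these schemes fail to be optimal even in generalized degrees of freedom.

Theorem 1 comprises Propositions 1, 3 and 5, Corollary 3, and the conclusions of Sections V-A and V-B of [1]. The stream-selection algorithms of [1] are a separate topic and are not treated here.

## 2. Previous work and what is new

The only proof of Theorem 1 that I know is the original one. The follow-up paper [2] quotes the two-user results and optimizes general precoders numerically.

The longest argument in [1] is the proof of (d), in its Appendix C. It lists fifteen constraints, orders the users by the numbers $C_i-\ell_i^{(2)}$, and splits into two cases. In the second case it solves six equations in seven rates, and then shows that the remaining parameter can be chosen to satisfy the other nine constraints. Part (f) rests on a separate optimization over eigenvectors, in Appendix B.

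The following are new here.

1. **A proof of (d) without cases.** The numbers $C_i-\ell_i^{(2)}$ all agree, up to a constant, with one symmetric quantity (Lemma 2). Hence one symmetric rate vector works for every channel, and a four-row table verifies it.
2. **A proof of (f) from one trace inequality.** This replaces the eigenvector optimization.
3. **An extension to all linear precoders** for three single-antenna users (Theorem 3). Section V-D of [1] argues informally that other precoders cannot remove the loss in its example. We prove that the formula $R^*$ holds for arbitrary precoders on every such channel.

The arguments for (a) and (b), the two-user rate vector and the examples come from [1]. They are proved here in condensed form. No result of [1] is assumed, and neither uplink–downlink duality nor Fourier–Motzkin elimination is needed.

We use three standard coding facts.

- **Multiple-access coding** [3]. Rates satisfying (1) are achievable, with each stream $S$ decoded by all users in $S$.
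- **The cut-set bound** [3]. Independent messages, each decoded by some user in $T$, have total rate at most $C_T$. This follows by letting those users cooperate, since the input covariance is at most $I$.
- **Dirty paper coding** [4, 5]. Suppose the users have one antenna each and the channel matrix is lower triangular with diagonal entries $d_i$. Then the rates $\log(1+|d_i|^2/K)$ are simultaneously achievable. This is used only as the benchmark in (e).

## 3. Proof of Theorem 1

The identity $\det(I+XY)=\det(I+YX)$ gives

$$\ell_i(\{S\})=C_{S^c\cup\{i\}}-C_{S^c}\qquad(i\in S).\tag{2}$$

In particular, $\ell_i^{(K)}=C_i$.

We also use a *rounding rule*. Consider a system $r\ge0$, $r(F)\le b_i(F)$ with all $b_i(F)\ge0$. If a vector violates each inequality by at most $c$, then replacing every $r_S$ by $(r_S-2^Kc)^+$ makes it feasible. Indeed, each sum $r(F)$ either becomes zero or drops by at least $c$. So constant violations can be removed at constant cost.

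### (a) The scheme and the polytope

By the rounding rule, it suffices to compare the right side of (1) with $\ell_i(F)$. Constant factors inside the determinant are harmless: multiplying $X\succeq0$ of rank at most $n$ by $c\ge1$ raises $\log\det(I+X)$ by at most $n\log c$.

Every admissible MMSE covariance satisfies $\Gamma_S^{-1}\succeq I$, by the power constraint, and $\Gamma_S^{-1}\succeq\sum_{j\notin S}H_j^*H_j$. Adding these gives $\Gamma_S\preceq2Q_S$, so $\Gamma(F)\preceq2^KQ(\max F)$. Since $N_i\succeq I$, the right side of (1) is $\lesssim\ell_i(F)$.

Conversely, take every $\lambda_S$ equal to $\lambda=n2^K$. This meets the power constraint and gives $Q_S/\lambda\preceq\Gamma_S\preceq Q_S$. For $i\notin S$ we have $H_iQ_SH_i^*\preceq H_iA_i^{-1}H_i^*\preceq I$, so $N_i\preceq2^KI$. The right side of (1) is therefore $\gtrsim\ell_i(F)$. ∎

### (b) The upper bound

By (2), the streams whose largest element is $i$ have total rate at most $C_{\{i,\dots,K\}}-C_{\{i+1,\dots,K\}}$. Summing over $i$ gives the bound $C_{[K]}$.

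The expression $V_K$ is a nonnegative combination of right sides of constraints of $\mathcal L$. Take the same combination of the left sides. A stream of size $s<K$ receives weight

$$\sum_{k=s}^{K-2}\frac1{k(k+1)}+\frac1{K-1}=\frac1s$$

from each of its $s$ users. The stream $[K]$ receives weight $1/(K-1)$ from each user other than the minimizing $m$. Every stream thus has total weight $1$, so $\sum_Sr_S\le V_K$. ∎

### (c) Two users

Take

$$r_1=C_{12}-C_2,\qquad r_2=C_{12}-C_1,\qquad r_{12}=C_1+C_2-C_{12}.$$

By (2), $r_i=\ell_i^{(1)}\ge0$ and $r_i+r_{12}=\ell_i^{(2)}\ge\ell_i^{(1)}$. Hence $r\in\mathcal L$. Its sum rate is $C_{12}$, so it attains the bound (b).

Dividing $r_{12}$ between the users gives the segment from $(C_1,C_{12}-C_1)$ to $(C_{12}-C_2,C_2)$. This segment dominates the region $R_1\le C_1$, $R_2\le C_2$, $R_1+R_2\le C_{12}$, which contains the capacity region by the cut-set bound. Now apply (a). ∎

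### (d) Three users

The key observation holds for every $K$. Define

$$D=-\log\det\bigl(A_1^{-1}+\dots+A_K^{-1}\bigr).$$

Since $A_j^{-1}\preceq I$, we have $D\ge-n\log K$.

**Lemma 2.** *For every user $i$,*
$$0\le C_i-D-\ell_i^{(K-1)}\le n\log K.$$

*Proof.* Put $B=\sum_{j\ne i}A_j^{-1}$ and $W=B^{1/2}H_i^*H_iB^{1/2}$. The sets of size $K-1$ containing $i$ are the complements of the singletons $j\ne i$. Hence $\ell_i^{(K-1)}=\log\det(I+W)$. On the other hand,

$$C_i-D=\log\det\bigl(A_i(A_i^{-1}+B)\bigr)=\log\det(I+B+W).$$

Since $0\preceq B\preceq(K-1)I$, we have $I+W\preceq I+B+W\preceq K(I+W)$. ∎

Now let $K=3$ and $\{i,j,k\}=\{1,2,3\}$. Think of $C_S$ as the size of a union of sets, and name the seven cells of the Venn diagram:

$$\begin{aligned}
p_i&=C_{123}-C_{jk},\\
u_{ij}&=C_{ik}+C_{jk}-C_k-C_{123},\\
t&=C_1+C_2+C_3-C_{12}-C_{13}-C_{23}+C_{123}.
\end{aligned}$$

The central cell $t$ may be negative. The usual identities hold by cancellation:

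$$C_i=p_i+u_{ij}+u_{ik}+t,\qquad C_{123}=\sum_ip_i+\sum_{i<j}u_{ij}+t.\tag{3}$$

By (2), $\ell_i^{(1)}=p_i$ and $\ell_i(\{ij\})=p_i+u_{ij}$. As $Q_S$ increases with $S$, it follows that $p_i\ge0$ and $u_{ij}\ge0$.

Put $\Delta=(D-t)^+$. Since $\sum_i(C_i+p_i)=2C_{123}+t$, Lemma 2 gives $V_3\approx C_{123}+(t-D)/2$. Therefore

$$U_3\approx C_{123}-\Delta/2.\tag{4}$$

To attain this, take

$$\boxed{\,r_i=p_i,\qquad r_{ij}=u_{ij}-\Delta/2,\qquad r_{123}=t+\Delta.\,}$$

By (3), the sum rate is $C_{123}-\Delta/2$. Up to exchanging $j$ and $k$, user $i$ has four downward closed families:

| $F$ | $r(F)$ | $\ell_i(F)$ |
|---|---|---|
| $\{i\}$ | $p_i$ | $p_i$ |
| $\{i,ij\}$ | $p_i+u_{ij}-\Delta/2$ | $p_i+u_{ij}$ |
| $\{i,ij,ik\}$ | $C_i-(t+\Delta)$ | $\approx C_i-D$, by Lemma 2 |
| $\{i,ij,ik,123\}$ | $C_i$ | $C_i$ |

Since $\Delta\ge0$ and $t+\Delta\ge D$, every constraint holds up to a constant.

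It remains to check signs. We have $r_i\ge0$ and $r_{123}\ge D\gtrsim0$. By (3) and Lemma 2,

$$C_i-t-u_{ij}=\ell_i(\{ik\})\le\ell_i^{(2)}\le C_i-D.$$

Thus $u_{ij}\ge D-t$. As also $u_{ij}\ge0$, we get $u_{ij}\ge\Delta$, and so $r_{ij}\ge0$.

The rounding rule now gives a point of $\mathcal L$ with sum rate $\approx U_3$. So, by (a) and (b), the optimal MMSE sum rate with three active users is $\approx U_3$. With two active users it is $\approx C_{ij}$ by (c), and with one it is at most $C_i\le C_{ij}$. Taking the maximum gives $R^*$. ∎

*Motivation.* The Venn cells are those of an information diagram [6]. The quantity $D$ is the log-determinant of the parallel sum of the $A_j$, which is a matrix analogue of the intersection of subspaces [7]. For three subspaces, inclusion–exclusion can underestimate the dimension of the intersection [8, 9]. The number $\Delta$ is the corresponding defect here, and (4) says that the scheme loses half of it.

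### (e) The three-user example

Fix $0<\alpha<1$ and let $P\ge1$. Put $a=P^{\alpha/2}$ and $L=\log P$. Let $H_1,H_2,H_3$ be the rows of

$$\sqrt P\begin{pmatrix}1&0&0\\0&1&0\\a&a&1\end{pmatrix}.$$

Dirty paper coding achieves the sum rate $3\log(1+P/3)\approx3L$.

Expansion in principal minors gives $2^{C_S}=\sum_{T\subseteq S}P^{|T|}g_T$, where $g_T$ is the Gram determinant of the unscaled rows in $T$. Here $g_3=1+2a^2$ and $g_{13}=g_{23}=1+a^2$, and every other $g_T$ equals $1$. Hence

$$C_1=C_2\approx L,\quad C_3\approx(1+\alpha)L,\quad C_{12}\approx2L,\quad C_{13}=C_{23}\approx(2+\alpha)L,\quad C_{123}\approx3L.$$

So $t\approx-\alpha L$, and $D\gtrsim0$ gives $\Delta\gtrsim\alpha L$. By (4),

$$R^*\lesssim\max\{2+\alpha,\ 3-\alpha/2\}\,L.$$

The coefficient of $L$ is less than $3$. ∎

### (f) Private streams only

For $A\succ0$ and $\Gamma\succeq0$,

$$\Gamma\preceq\operatorname{tr}(A\Gamma)\,A^{-1},\tag{5}$$

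because $A^{1/2}\Gamma A^{1/2}$ is at most its trace times $I$. This is the inequality behind leakage-based precoding [10].

Consider two single-antenna users with $\Gamma_{12}=0$. Put $s_i=H_i\Gamma_iH_i^*$, so that $1+s_i\le2^{C_i}$. For $j\ne i$ we have $\operatorname{tr}(A_j\Gamma_i)\le N_j$, so (5) and (2) give $s_i/N_j\le2^{C_{12}-C_j}$. Therefore

$$\begin{aligned}
2^{r_1+r_2}&\le\Bigl(1+\frac{s_1}{N_1}\Bigr)\Bigl(1+\frac{s_2}{N_2}\Bigr)\le1+s_1+s_2+\frac{s_1}{N_2}\cdot\frac{s_2}{N_1}\\
&\le2^{C_1}+2^{C_2}+2^{2C_{12}-C_1-C_2}.
\end{aligned}$$

Take $H_1=\sqrt P\,(1,0)$ and $H_2=\sqrt P\,(a,1)$, with $a$ and $L$ as in (e). Then $C_1\approx L$, $C_2\approx(1+\alpha)L$ and $C_{12}\approx2L$. So

$$r_1+r_2\lesssim\max\{1+\alpha,\ 2-\alpha\}\,L,$$

whereas the sum capacity is $\approx2L$ by (c). This completes the proof of Theorem 1. ∎

## 4. An extension to arbitrary precoders

This section is not needed for Theorem 1.

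**Theorem 3.** *Consider three single-antenna users and any number of transmit antennas. The maximum sum rate under (1), over all covariances $\Gamma_S\succeq0$ of total trace at most $1$, is within a constant of $R^*$.*

*Proof.* MMSE precoding with user selection is a special case, so Theorem 1(d) gives the lower bound.

For the upper bound, fix covariances and rates satisfying (1). The $N_i$ are scalars. Put $\nu_i=\log N_i$, and label the users so that $\nu_1\ge\nu_2\ge\nu_3\ge0$.

Every stream other than $\{1\}$ is decoded by user 2 or user 3. So if $r_1\le1$, the cut-set bound gives $\sum_Sr_S\le C_{23}+1$, and we are done. Assume $r_1>1$.

For $S\ne123$,

$$\operatorname{tr}(A_{S^c}\Gamma_S)=\operatorname{tr}\Gamma_S+\sum_{j\notin S}H_j\Gamma_SH_j^*\le\sum_{j\notin S}N_j.$$

By (5), such an $S$ satisfies $\Gamma_S\preceq2N_1Q_S$. If it contains $1$, it also satisfies $\Gamma_S\preceq2N_2Q_S$.

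Apply (1) at user 1 to $F=\{1\}$ and $F=\{1,12,13\}$. In each case the right side is $\log(1+x)$ with $x\le4(N_2/N_1)2^{\ell_1(F)}$. Since $r_1>1$, we have $x>1$, so $\log(1+x)\le1+\log x$. With Lemma 2, this gives

$$r_1\lesssim p_1+\nu_2-\nu_1,\qquad r_1+r_{12}+r_{13}\lesssim C_1-D+\nu_2-\nu_1.$$

At users $i=2,3$, (1) gives

$$r_i\lesssim p_i+\nu_1-\nu_i,\qquad r(\mathcal S_i)\le C_i-\nu_i.$$

The first of these uses $\Gamma_i\preceq2N_1Q_i$ and $N_1\ge N_i$. The second uses $\sum_S\Gamma_S\preceq I$.

Add the six inequalities. Every stream occurs exactly twice, and $\nu_1$ and $\nu_2$ cancel:

$$2\sum_Sr_S\lesssim\sum_i(C_i+p_i)-D-2\nu_3\le2C_{123}+t-D.$$

The cut-set bound also gives $\sum_Sr_S\le C_{123}$. Hence $\sum_Sr_S\lesssim C_{123}-\Delta/2\approx U_3\le R^*$. ∎

In particular, the loss in Theorem 1(e) persists for every choice of linear precoders. Theorem 3 concerns Gaussian codebooks and the decoding constraints (1). It makes no claim about structured codes or other decoders.

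## References

1. Z. Li, S. Yang and S. Shamai, "On linearly precoded rate splitting for Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory* 67(7), 2021. arXiv:1808.01810.
2. Z. Li, C. Ye, Y. Cui, S. Yang and S. Shamai, "Rate splitting for multi-antenna downlink: precoder design and practical implementation," *IEEE J. Sel. Areas Commun.* 38(8), 2020. arXiv:2002.07225.
3. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
4. M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory* 29(3), 1983.
5. G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory* 49(7), 2003.
6. R. W. Yeung, "A new outlook on Shannon's information measures," *IEEE Trans. Inf. Theory* 37(3), 1991.
7. W. N. Anderson and R. J. Duffin, "Series and parallel addition of matrices," *J. Math. Anal. Appl.* 26, 1969.
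8. J. Friedman and A. Tootooni, "Coordination and discoordination in linear algebra, linear information theory, and coded caching," arXiv:2204.11802, 2022.
9. Y. Yao and S. A. Jafar, "The capacity of 3 user linear computation broadcast," arXiv:2206.10049, 2022.
10. M. Sadek, A. Tarighat and A. H. Sayed, "A leakage-based precoding scheme for downlink multi-user MIMO channels," *IEEE Trans. Wireless Commun.* 6(5), 2007.
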